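\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\He}{{}^3\mathrm{He}}

\title{Probing Earth-Bound Dark Matter with Helium-3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A GeV-scale dark matter component with a large nucleon cross section forms a room-temperature gas at the surface of the Earth. Its spin-dependent cross section $\sigma$ has been constrained through upscattering by reactor neutrons. We derive stronger constraints from published measurements on $\He$. Using two sum rules, we bound from below the heat that this gas delivers to liquid $\He$. The baseline of an existing superfluid bolometer then requires $n_\chi\sigma<8\times10^{-21}\,\mathrm{cm}^{-1}$ for a mass of 2\,GeV, where $n_\chi$ is the surface density, as long as the cryostat is transparent. The reactor limit on the abundance is improved by factors of about 5000, 500 and 25 at $\sigma=10^{-27}$, $10^{-26}$ and $10^{-25}\,\mathrm{cm}^2$. These factors do not depend on capture or evaporation, and only the last is sensitive to the assumed cryostat thickness. Spin relaxation of polarized $\He$ gas gives a second limit, which extends to cross sections for which the reactor shielding is opaque.}

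\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Everything known about dark matter (DM) has been learned from its gravity, and nothing in this evidence requires it to consist of one species. A particle $\chi$ that carries a small fraction $f_\chi$ of the DM density may scatter on nucleons with a cross section of hadronic size and still have gone unnoticed. Such a particle stops in the air or the ground and builds up over geological time~\cite{Neufeld,Leane,Bramante}. Its density at the surface can be very large, but its kinetic energy is set by the ambient temperature,
\begin{equation}
T\simeq 290\,\mathrm{K}\simeq 25\,\mathrm{meV},
\end{equation}
so that single collisions are too soft to be counted.

The existing probes of this population fall into four groups:
\begin{enumerate}
\item Heating of cold matter. Limits from the boil-off of cryogens were obtained in Refs.~\cite{Neufeld,Xu}, and a calorimetric search was proposed in Ref.~\cite{Billard}. Das, Kurinsky and Leane~\cite{Das1,Das2} derived strong spin-independent (SI) limits from the residual power in quantum devices.
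\item Ejection of ultracold neutrons from traps~\cite{RR}.
\item Release of stored energy, through DM annihilation~\cite{McKeenAnn} or the de-excitation of nuclear isomers~\cite{Isomer}.
\item Acceleration of $\chi$ followed by a hard collision in a detector~\cite{McKeenAcc}. Ema, Pospelov and Ray~\cite{EPR} used fission neutrons and the CONUS data~\cite{CONUS} to exclude new parameter space for spin-dependent (SD) scattering. A later reactor study of SD scattering~\cite{Clarke} concerns the production of MeV-scale particles and does not reach this mass range.
\end{enumerate}

In this paper we improve on the SD result of Ref.~\cite{EPR}. The reactor signal needs two collisions and is quadratic in the cross section $\sigma$, whereas heating is linear. We therefore take up the first idea on the list and apply it to superfluid $\He$. Every nucleus of this target carries spin, its mass is close to that of $\chi$, and its heat load can be bounded at the level of $10^{-14}$\,W. The superfluid has long been developed as a detector of halo DM~\cite{Bradley,Winkelmann,QUEST}, and its many-body response was recently studied for that purpose~\cite{Ting}. To our knowledge its steady heat load has not been used to constrain Earth-bound DM. We also use the relaxation time of polarized $\He$ gas. Related uses of polarized samples, for new forces and for DM scattering, appear in Refs.~\cite{Yan,ADG}.

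For $m_\chi=2$\,GeV we find that existing bolometer data improve the reactor limit on $f_\chi$ by one to nearly four orders of magnitude for $10^{-27}\le\sigma/\mathrm{cm}^2\le10^{-25}$. The gas data cover $10^{-22}\lesssim\sigma/\mathrm{cm}^2\lesssim10^{-21}$, where the reactor search is blind. Between these ranges lies an interval in which the reactor limit remains the stronger one.

Section~\ref{sec:rates} recalls the Earth-bound population and derives the heating and relaxation rates. Section~\ref{sec:constraints} applies them to the data and compares the result with earlier limits, and Section~\ref{sec:summary} is a summary. The sum rules and the reactor event rate are worked out in two appendices. We set $\hbar=c=k_B=1$.

\section{Earth-bound dark matter signals in helium-3}
\label{sec:rates}

We need four ingredients: {\em i.} the ambient DM gas, {\em ii.} the energy it transfers to a quantum liquid, {\em iii.} its attenuation in a cryostat, and {\em iv.} the rate at which it flips nuclear spins.

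\subsection{Earth-bound dark matter}

We use the model of Ref.~\cite{EPR}. The particle $\chi$ does not annihilate, and it scatters elastically through a contact spin-spin interaction. Let $\sigma\equiv\sigma^{\rm SD}_{\chi n}$ be its cross section on a neutron. On a free nucleus $A$ of spin $I$,
\begin{equation}
\sigma_{\chi A}=\sigma\,\frac{\mu_A^2}{\mu_n^2}\,J_A,\qquad
J_A=\frac{4(I+1)}{3I}\big(\langle S_n\rangle+a_p\langle S_p\rangle\big)^2,
\label{eq:scale}
\end{equation}
where $\mu_A$ and $\mu_n$ are reduced masses. Our default is the isospin-symmetric coupling $a_p=1$ of Ref.~\cite{EPR}. We also quote results for the neutron-only coupling $a_p=0$.

For $\He$, $\langle S_n\rangle=0.43$ and $\langle S_p\rangle=-0.028$~\cite{Friar}. The two couplings give $J_{\rm He}=0.646$ and $0.74$, and we use the smaller value for both. For $\sigma\gtrsim10^{-25}\,\mathrm{cm}^2$ the scattering length approaches nuclear sizes, and Eq.~\eqref{eq:scale} is only a convention. We keep it so that the comparison with Ref.~\cite{EPR} is direct.

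When evaporation is negligible, the capture rate used in Ref.~\cite{EPR} gives the surface density
\begin{equation}
n_\chi\simeq1.3\times10^{15}\,\mathrm{cm}^{-3}\times f_\chi\,f_{\rm cap}\,G_\chi\times\frac{\mathrm{GeV}}{m_\chi}.
\label{eq:n}
\end{equation}
Here $f_{\rm cap}$ is the captured fraction of the incident flux, and $G_\chi$ is the ratio of the surface density to the mean density in the Earth. The density peaks near $m_\chi=2$\,GeV, because lighter particles evaporate and heavier ones sink.

We state our limits in terms of $n_\chi$. At fixed $m_\chi$ and $\sigma$, both our signals and the reactor signal are proportional to $n_\chi$, and $n_\chi\propto f_\chi$ with or without evaporation. The ratio of two limits on $f_\chi$ is thus independent of the Earth model. As in Refs.~\cite{Neufeld,Das2}, we take the gas in the laboratory to be Maxwellian at the ambient temperature. It is unpolarized, with mean speed $\bar v=\sqrt{8T/\pi m_\chi}$.

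\subsection{Energy transfer to liquid helium-3}

Let $M=2.81$\,GeV be the atomic mass, and define
\begin{equation}
\xi=\frac{m_\chi}{M},\qquad \beta=\frac{4\xi}{(1+\xi)^2},\qquad \sigma_b=(1+\xi)^2\sigma_{\chi\rm He}.
\end{equation}
The last quantity is the cross section on a rigidly bound nucleus. We treat the liquid as being in its ground state.\footnote{The liquid can give up energy only through its thermal quasiparticles. In the data used below there are about $10^{-9}$ of them per atom, each with an energy of about $10^{-7}$\,eV.} For $N$ atoms with Pauli matrices $s_j^a$, the spin structure factor is
\begin{equation}
S(q,\omega)=\frac1{3N}\sum_{a=1}^3\sum_f\Big|\langle f|\sum_j s_j^a e^{i\mathbf q\cdot\mathbf r_j}|0\rangle\Big|^2\delta(\omega-E_f+E_0),
\label{eq:S}
\end{equation}
averaged over the direction of $\mathbf q$. It is non-negative and vanishes for $\omega<0$.

As in neutron scattering~\cite{VanHove}, the golden rule gives the power absorbed per atom,
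\begin{equation}
Q_0=\frac{n_\chi\sigma_b}{4\pi m_\chi^2}\int d^3q\int d\omega\;\omega\,S(q,\omega)\,
\big\langle\delta(\omega+\epsilon-\mathbf q\cdot\mathbf v)\big\rangle_{\mathbf v},
\qquad \epsilon=\frac{q^2}{2m_\chi}.
\end{equation}
The Maxwell average of the delta function is $q^{-1}\sqrt{m_\chi/2\pi T}\,e^{-(\omega+\epsilon)^2/4\epsilon T}$. Using $q\,dq=m_\chi d\epsilon$, we obtain
\begin{equation}
Q_0=\frac{n_\chi\sigma_b\bar v}{4T}\int_0^\infty d\epsilon\int_0^\infty d\omega\;\omega\,S(q,\omega)\,
\exp\left[-\frac{(\omega+\epsilon)^2}{4\epsilon T}\right].
\label{eq:Q0}
\end{equation}

The liquid is strongly correlated, and $S$ is not known in closed form. Two of its moments are enough for a lower bound. As shown in App.~\ref{app:sum},
\begin{equation}
\int d\omega\,\omega S=\omega_R,\qquad
\int d\omega\,\omega^3S\le\omega_R\left(\omega_R^2+4K\omega_R+\Omega^2\right),
\label{eq:moments}
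\end{equation}
where $\omega_R=q^2/2M=\xi\epsilon$. The constant $K$ is the kinetic energy per atom, and $\Omega$ is set by the curvature of the interatomic potential.

By the first relation, $\omega S\,d\omega/\omega_R$ is a probability measure at each $q$. We denote its averages by a bar. The identity
\begin{equation}
(\omega+\epsilon)^2=(1+\xi)\left(\frac{\omega^2}{\xi}+\epsilon^2\right)-\frac{(\omega-\xi\epsilon)^2}{\xi}
\end{equation}
and the second relation give
\begin{equation}
\frac{\overline{(\omega+\epsilon)^2}}{4\epsilon T}\le a\epsilon+\frac{(1+\xi)K}{T}+\frac b\epsilon,
\qquad a=\frac{(1+\xi)^2}{4T},\quad b=\frac{(1+\xi)\Omega^2}{4\xi T}.
\end{equation}
Jensen's inequality, $\overline{e^{-y}}\ge e^{-\bar y}$, now bounds the inner integral of Eq.~\eqref{eq:Q0}:
\begin{equation}
Q_0\ge\frac{n_\chi\sigma_b\bar v}{4T}\,\xi\,e^{-(1+\xi)K/T}\int_0^\infty d\epsilon\;\epsilon\,e^{-a\epsilon-b/\epsilon}.
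\end{equation}
We apply it once more with the measure $a^2\epsilon e^{-a\epsilon}d\epsilon$, for which the mean of $1/\epsilon$ is $a$. The remaining integral is then at least $e^{-ab}/a^2$. Hence
\begin{equation}
Q_0\ \ge\ \eta\;n_\chi\sigma_{\chi\rm He}\,\bar v\,\beta\,T,\qquad
\eta=\exp\left[-\frac{(1+\xi)K}{T}-\frac{(1+\xi)^3\Omega^2}{16\,\xi\,T^2}\right].
\label{eq:main}
\end{equation}

For free atoms at rest $\eta=1$, and the bound is an equality. All effects of binding, Pauli blocking and pairing are contained in $\eta$. We use the upper estimates $K=15$\,K and $\Omega=145$\,K from App.~\ref{app:sum}, which give $\eta=0.82$ at $m_\chi=2$\,GeV. Doubling $\Omega$ would lower this only to $0.59$.

\subsection{Heating rate inside the cryostat}

DM may be cooled by the cryostat before it reaches the bolometer. We take the distribution incident on the cryostat to be the ambient one, $f_0$. This is appropriate because cooled particles rarely return: at 2\,GeV the mean free path in air exceeds 10\,m for $\sigma<10^{-23}\,\mathrm{cm}^2$.

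Integrating the Boltzmann equation along a ray gives $f=f_0e^{-\tau_{\rm ray}}$ plus a non-negative contribution from scattered particles, where $\tau_{\rm ray}$ is the optical depth. Every collision in the bolometer has $\omega\ge0$. Dropping the scattered particles can therefore only lower the heating.

For cold nuclei with uncorrelated spins, $\int d\omega\,S=1$. A particle of momentum $p$ can transfer at most $q=2p$, so its total cross section per nucleus obeys
\begin{equation}
\sigma_{{\rm tot},A}\le\frac{\sigma_{b,A}}{2p^2}\int_0^{2p}q\,dq=\sigma_{b,A}
=\sigma J_A\left(1+\frac{m_\chi}{m_n}\right)^2 .
\end{equation}
We use this maximal value for all surrounding material. In doing so we neglect the small corrections from thermal motion in the warmer layers and from spin correlations in the $\He$ bath. Averaging over directions, again with Jensen's inequality, the power per atom in a cell at $\mathbf x=0$ satisfies
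\begin{equation}
Q\ge Q_0\,e^{-\tau},\qquad
\tau=\left(1+\frac{m_\chi}{m_n}\right)^2\sigma\,\mathcal N,\qquad
\mathcal N=\sum_AJ_A\int\frac{d^3x\;n_A(\mathbf x)}{4\pi|\mathbf x|^2}.
\label{eq:tau}
\end{equation}

The geometry enters through the single number $\mathcal N$. We do not have drawings of the cryostat, so we assume the deliberately heavy one of Table~\ref{tab:cryo}. Its metal column corresponds to 500\,kg placed 20\,cm from the cell. It has
\begin{equation}
\mathcal N\simeq8\times10^{23}\,\mathrm{cm}^{-2}\quad(a_p=1),\qquad
\mathcal N\simeq1.2\times10^{23}\,\mathrm{cm}^{-2}\quad(a_p=0).
\label{eq:N}
\end{equation}
For $m_\chi=2$\,GeV and $\sigma\le10^{-26}\,\mathrm{cm}^2$ this gives $\tau<0.08$. In that range even a ten times thicker cryostat would cost at most a factor of about two.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
Material & Column [g/cm$^2$] & $\sum J_A$ per gram, $a_p=1$ & $a_p=0$\\
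\hline
Metals & 100 & $5.5\times10^{21}$ & $4\times10^{20}$\\
Polymers (8\% H by mass) & 3 & $4.8\times10^{22}$ & negligible\\
Liquid nitrogen & 5 & $1.3\times10^{22}$ & $3.2\times10^{21}$\\
$\He$ & 0.4 & $1.3\times10^{23}$ & $1.5\times10^{23}$\\
\hline
\end{tabular}
\caption{The assumed cryostat, with columns averaged over directions. The metal entries are the largest among Al, Cu, NbTi and steel. We use the spin content of Ref.~\cite{Bramante} for Al, and $\langle S_n\rangle=\langle S_p\rangle=-1/6$ for $^{14}$N~\cite{EPR}. Other odd nuclei are assigned a full nucleon spin of $1/2$, except that for $a_p=0$ the odd-proton ones are assigned $|\langle S_n\rangle|=0.1$.}
\label{tab:cryo}
\end{table}

\subsection{Spin relaxation of polarized gas}

A sample at room temperature cannot be shielded in this way, since scattering in its walls preserves the Maxwell distribution. Such a sample is not heated, but its nuclear spins are still flipped.

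After averaging over the spin of $\chi$, the transition probability is proportional to $\sum_a|\langle f|s^a|i\rangle|^2$. This equals 2 for a flip and 1 for no flip. Two thirds of the collisions thus reverse the spin, and the polarization decays at twice the flip rate:
\begin{equation}
\Gamma_\chi=\frac43\,n_\chi\sigma_{\chi\rm He}\sqrt{\frac{8T}{\pi\mu_{\rm He}}}.
\label{eq:flip}
\end{equation}
This assumes that the gas does not polarize the DM, which requires the gas to be optically thin. For a pressure of 0.85\,bar and a typical cell radius of 5\,cm, its optical depth at $m_\chi=2$\,GeV is $0.2\,(\sigma/10^{-21}\,\mathrm{cm}^2)$. We use Eq.~\eqref{eq:flip} only for $\sigma\lesssim10^{-21}\,\mathrm{cm}^2$.

\section{Constraints from existing helium-3 experiments}
\label{sec:constraints}

The Grenoble bolometer~\cite{Winkelmann} is a copper cell holding $0.13\,\mathrm{cm}^3$ of superfluid $\He$-B at zero pressure, or $N=2.12\times10^{21}$ atoms. Heat leaves the cell as quasiparticles through a small orifice, conduction through the walls being negligible. The cell temperature $T_b$ is read from the damping width of a vibrating wire, $W\propto e^{-\Delta/T_b}$, where $\Delta$ is the superfluid gap. We use the following results of Ref.~\cite{Winkelmann}:
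\begin{enumerate}
\item A small excess of energy in the cell decays with the time constant $t_b=5.0$\,s.
\item The response to deposited energy $U$ is $dW/dU=3.8\times10^{-4}$\,Hz/keV at $W=1$\,Hz. It grows as $T_b^{-1/2}$ on cooling.
\item The cell was operated at a baseline width as low as $0.1$\,Hz. There the neutron-capture peak still followed the calibration to about 6\%.
\item At finite wire velocity the measured width is $W(1-e^{-u})/u$, where $u$ is a reduced velocity. The calibration applies for $u\lesssim1.5$.
\end{enumerate}

These data bound the total steady power $P$ entering the quasiparticle gas. The energy flux leaving through the orifice is $\Phi\propto T_b(\Delta+T_b)e^{-\Delta/T_b}$~\cite{Hosio}. The flux returning from the bath is non-negative, so $P\le\Phi$. The ratio $\Phi/W$ increases with $T_b$, and hence $\Phi/W\le d\Phi/dW$. The linearized energy balance gives $1/t_b=d\Phi/dU$. Combining the three relations,
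\begin{equation}
P\le\frac{W}{t_b\,(dW/dU)}.
\label{eq:P}
\end{equation}
Neither the absolute temperature nor the area of the orifice is needed.

We allow for the quoted baseline to be uncorrected for the wire velocity, and take $u=1.5$. This gives $W\le0.193$\,Hz. We also keep the calibration at its 1\,Hz value; its increase on cooling offsets the 6\% deviation in item 3. Then
\begin{equation}
P\le102\,\mathrm{keV/s}=16\,\mathrm{fW}.
\end{equation}

Recoils of order 25\,meV cannot excite helium atoms, and all of their energy is expected to become quasiparticles~\cite{QUEST}. We nevertheless apply the efficiency $652/764=0.85$ measured for neutron capture~\cite{Winkelmann}, which includes losses to scintillation. Attributing the entire baseline to DM, we require $Q<5.7\times10^{-17}$\,eV/s. Equations~\eqref{eq:main} and~\eqref{eq:tau} then yield our main result,
\begin{equation}
\boxed{\;n_\chi\,\sigma\,e^{-\tau}<C_{\rm heat}
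=\frac{5.7\times10^{-17}\,\mathrm{eV/s}}{(\sigma_{\chi\rm He}/\sigma)\,\eta\,\bar v\,\beta\,T}\;}
\label{eq:heat}
\end{equation}
Table~\ref{tab:limits} lists $C_{\rm heat}$, which is $7.8\times10^{-21}\,\mathrm{cm}^{-1}$ at 2\,GeV. Lowering the ambient temperature to 220\,K would weaken this by a factor of 1.7.

An independent check comes from a different cryostat. Ref.~\cite{Hosio} directly measured a residual heat leak of 12\,pW into $3.4\,\mathrm{cm}^3$ of the superfluid at 29\,bar. Per atom this is about 20 times our bound on $P$. It would by itself improve on the reactor limit for $\sigma\lesssim10^{-26}\,\mathrm{cm}^2$ at 2\,GeV.

For polarized gas, Ref.~\cite{Rich} reports a relaxation time $T_1=840$\,h at 0.85\,bar. Relaxation rates add, so $\Gamma_\chi<1/T_1$, and Eq.~\eqref{eq:flip} gives
\begin{equation}
n_\chi\sigma<C_{\rm spin}=\frac{3}{4T_1}\,\frac{\sigma}{\sigma_{\chi\rm He}}\sqrt{\frac{\pi\mu_{\rm He}}{8T}}\,,
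\qquad \sigma\lesssim10^{-21}\,\mathrm{cm}^2 .
\label{eq:spin}
\end{equation}
The dipolar rate of $1/(950\,\mathrm h)$ quoted there accounts for most of the observed relaxation. We do not subtract it, which leaves room for the optical-depth correction at the top of the range.

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\hline
$m_\chi$ [GeV] & 1 & 2 & 3 & 5 & 10\\
\hline
$\sigma_{\chi\rm He}/\sigma$ & 1.50 & 2.16 & 2.66 & 3.34 & 4.22\\
$\bar v$ [km/s] & 2.39 & 1.69 & 1.38 & 1.07 & 0.756\\
$\beta$ & 0.774 & 0.972 & 0.999 & 0.921 & 0.685\\
$\eta$ & 0.84 & 0.82 & 0.79 & 0.72 & 0.52\\
$C_{\rm heat}$ [$10^{-21}\,\mathrm{cm}^{-1}$] & 9.8 & 7.8 & 7.9 & 9.6 & 20\\
$C_{\rm spin}$ [$10^{-13}\,\mathrm{cm}^{-1}$] & 5.9 & 5.2 & 4.7 & 4.2 & 3.6\\
\hline
$\sigma_{\chi\rm Ge}/\sigma$ & 1.49 & 3.33 & 5.82 & 12.5 & 37.3\\
$\Lambda_{\max}$ [cm] & 6.1 & 5.2 & 4.9 & 4.7 & 4.7\\
$C_{\rm reac}$ [$10^{-44}\,\mathrm{cm}$] & 8.0 & 4.2 & 2.6 & 1.2 & 0.42\\
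\hline
Improvement at $\sigma=10^{-26}\,\mathrm{cm}^2$ & 790 & 500 & 280 & 90 & 7\\
\hline
\end{tabular}
\caption{The helium limits~\eqref{eq:heat} and~\eqref{eq:spin}, the reactor sensitivity from App.~\ref{app:reactor}, and the improvement factor~\eqref{eq:gain} for $a_p=1$.}
\label{tab:limits}
\end{table}

We now compare with the reactor search. In App.~\ref{app:reactor} we bound the event rate of Ref.~\cite{EPR} from above for transparent shielding, which at 2\,GeV means $\sigma\lesssim10^{-24}\,\mathrm{cm}^2$. CONUS can exclude a point only if $n_\chi\sigma^2>C_{\rm reac}$. The largest abundances allowed by the two methods therefore satisfy
\begin{equation}
\frac{f_\chi^{\max}(\text{reactor})}{f_\chi^{\max}(\He)}\ \ge\ \frac{C_{\rm reac}}{C_{\rm heat}}\,\frac{e^{-\tau}}{\sigma}
\ \simeq\ \frac{5.4\times10^{-24}\,\mathrm{cm}^2}{\sigma}\,e^{-\tau},
\label{eq:gain}
\end{equation}
where the number is for 2\,GeV. Table~\ref{tab:compare} gives the limits at this mass. As an illustration, take $f_{\rm cap}G_\chi=0.1$ in Eq.~\eqref{eq:n}. The limit at $\sigma=10^{-26}\,\mathrm{cm}^2$ then moves from $f_\chi\simeq6\times10^{-6}$ to $1.3\times10^{-8}$.

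\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline
$\sigma$ [cm$^2$] & Reactor & $\He$, $a_p=1$ & $\He$, $a_p=0$ & Improvement, $a_p=1$\\
\hline
$10^{-27}$ & $4.2\times10^{10}$ & $7.9\times10^{6}$ & $7.8\times10^{6}$ & 5300\\
$10^{-26}$ & $4.2\times10^{8}$ & $8.4\times10^{5}$ & $7.9\times10^{5}$ & 500\\
$10^{-25}$ & $4.2\times10^{6}$ & $1.7\times10^{5}$ & $8.8\times10^{4}$ & 25\\
$10^{-24}$ & $\sim4\times10^{4}$ & $2\times10^{7}$ & $2.5\times10^{4}$ & none\\
$10^{-22}$ & no limit & $5.2\times10^{9}$ & $5.2\times10^{9}$ & reactor blind\\
\hline
\end{tabular}
\caption{Upper limits on $n_\chi$ in cm$^{-3}$ for $m_\chi=2$\,GeV. The first four rows use heating, with the cryostat of Eq.~\eqref{eq:N}. The last row uses spin relaxation.}
\label{tab:compare}
\end{table}

With the assumed cryostat, the heating limit at 2\,GeV is the stronger one up to $\sigma\simeq3.5\times10^{-25}\,\mathrm{cm}^2$ for $a_p=1$, and up to about $10^{-24}\,\mathrm{cm}^2$ for $a_p=0$. From there to the point where the reactor shielding becomes opaque, we do not improve on Ref.~\cite{EPR}. That point lies below $10^{-22}\,\mathrm{cm}^2$. At this cross section the shielding is 130 mean free paths thick and takes of order $10^4$ collisions to cross, while a few dozen bring a particle below threshold. Equation~\eqref{eq:spin} still applies there.

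At high densities the two helium limits overlap. Since $\sigma e^{-\tau}$ has a single maximum, heating excludes an interval of $\sigma$ at given $n_\chi$. This interval contains the lower edge $\sigma=C_{\rm spin}/n_\chi$ of the relaxation limit if
\begin{equation}
n_\chi>\frac{(1+m_\chi/m_n)^2\,\mathcal N\,C_{\rm spin}}{\ln(C_{\rm spin}/C_{\rm heat})}.
\end{equation}
At 2\,GeV the right-hand side is $2.3\times10^{11}\,\mathrm{cm}^{-3}$ for $a_p=1$ and $3.4\times10^{10}\,\mathrm{cm}^{-3}$ for $a_p=0$. Above these densities, helium alone excludes every cross section from about $C_{\rm heat}/n_\chi$ to $10^{-21}\,\mathrm{cm}^2$. This range contains the whole reactor interval.

The closest earlier heating limits~\cite{Das1,Das2} were stated for SI scattering. To compare with them we convert their inputs, $3.9\times10^{-24}\,\mathrm W/\mu\mathrm m^3$ in an aluminium transmon and $10^{-24}\,\mathrm W/\mu\mathrm m^3$ in a silicon detector, using Eq.~\eqref{eq:main} with $\eta=1$ for $^{27}$Al and $^{29}$Si. At 2\,GeV the better of the two gives $n_\chi\sigma\lesssim1.7\times10^{-19}\,\mathrm{cm}^{-1}$ for $a_p=1$ and $3\times10^{-18}\,\mathrm{cm}^{-1}$ for $a_p=0$. Equation~\eqref{eq:heat} is stronger by factors of about 20 and 400. The transmon power is inferred from a recombination coefficient that Ref.~\cite{Das2} varies by a factor of ten in each direction. Our limit rests on a direct calibration, and it is stronger even at the optimistic end of that range. For SI scattering, helium does not improve on those devices.

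Halo searches complement these limits. At 2\,GeV and $f_\chi\sigma=10^{-33}\,\mathrm{cm}^2$, the unattenuated halo flux would give less than one collision in the $0.046$\,g\,day sapphire exposure of the CRESST surface run~\cite{CRESST}. In the illustration above we reach $f_\chi\sigma\simeq10^{-34}\,\mathrm{cm}^2$. Underground searches can be stronger than ours when halo particles reach them. For $a_p=1$ the mean free path in rock with 8\% aluminium is about $100\,\mathrm m\times(10^{-26}\,\mathrm{cm}^2/\sigma)$. They therefore take over somewhat below $10^{-26}\,\mathrm{cm}^2$, and roughly ten times higher for $a_p=0$. We have not recomputed their ceilings, for which see Ref.~\cite{Bramante}.

Several improvements are within reach. A measurement of the bath temperature would allow the returning flux to be subtracted in Eq.~\eqref{eq:P}. Cells of different shapes would separate heating in the volume from heat released by the walls. Finally, the actual cryostat geometry and the scattered particles that we discarded should extend the heating limit to larger $\sigma$.

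\section{Summary}
\label{sec:summary}

Earth-bound DM with SD interactions heats cold $\He$ and depolarizes warm $\He$. We bounded the heating from below using only two moments of the response of the liquid, and we bounded the heat load of an existing bolometer from its baseline, calibration and time constant. For a transparent cryostat the result is $n_\chi\sigma<(0.8\text{--}2)\times10^{-20}\,\mathrm{cm}^{-1}$ for masses of 1--10\,GeV.

At 2\,GeV, where the surface density is largest, this improves the reactor limit on the abundance by a factor of about 500 at $\sigma=10^{-26}\,\mathrm{cm}^2$, and by more at smaller cross sections. For a heavy model cryostat the improvement persists up to $3.5\times10^{-25}\,\mathrm{cm}^2$. Spin relaxation adds a limit beyond the reactor's shielding ceiling, up to about $10^{-21}\,\mathrm{cm}^2$. Both limits use published data, with no background subtracted.

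\appendix

\section{Sum Rules}
\label{app:sum}

The moments in Eq.~\eqref{eq:moments} are known~\cite{Puff,DS}. We derive them here to fix the normalization and to estimate $\Omega$. Take the spin-independent Hamiltonian
\begin{equation}
H=\sum_j\frac{\mathbf p_j^2}{2M}+V,\qquad V=\sum_{i<j}v(r_{ij}).
\end{equation}
Fix one spin component $s_j$, with $s_j^2=1$, and put $\mathbf q$ along $z$. Define
\begin{equation}
O=\sum_js_je^{iqz_j},\qquad F=[H,O]=\sum_js_je^{iqz_j}\left(\omega_R+\frac{q\,p_{jz}}{M}\right).
\end{equation}
After averaging over spin components and over the direction of $\mathbf q$, the first and third moments of $S$ are $\langle[O^\dagger,F]\rangle/2N$ and $\langle[F^\dagger,[H,F]]\rangle/2N$. Since $[O^\dagger,F]=2N\omega_R$, the first moment is $\omega_R$.

The kinetic part of $[F^\dagger,[H,F]]$ is
\begin{equation}
\sum_j\left[\left(\omega_R+\frac{qp_{jz}}M\right)^3+\left(\omega_R-\frac{qp_{jz}}M\right)^3\right].
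\end{equation}
With $\langle p_z^2\rangle=2MK/3$, it contributes $\omega_R^3+4K\omega_R^2$ to the third moment. Using $\sum_j\partial V/\partial z_j=0$, the potential part is
\begin{equation}
\frac{q^2}{M^2}\sum_{i,j}s_is_j\,e^{iq(z_j-z_i)}\frac{\partial^2V}{\partial z_i\partial z_j}
=\frac{q^2}{M^2}\sum_{i\ne j}\left(1-s_is_j\cos qz_{ij}\right)\partial_z^2v(r_{ij}).
\end{equation}
The factor in parentheses lies between 0 and 2. The angular average of $|\partial_z^2v|$ is at most $(|v''|+2|v'|/r)/3$. This proves Eq.~\eqref{eq:moments} for any $\Omega$ with
\begin{equation}
\Omega^2\ge\frac{4}{3MN}\Big\langle\sum_{i<j}\Big(|v''(r_{ij})|+\frac{2|v'(r_{ij})|}{r_{ij}}\Big)\Big\rangle.
\label{eq:Omega}
\end{equation}

To estimate the right-hand side we use a Lennard-Jones form, $v=v_{12}-v_6$ with $v_k\propto r^{-k}$ positive. Then
\begin{equation}
|v''|+\frac{2|v'|}{r}\le\frac{180\,v_{12}+54\,v_6}{r^2}.
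\end{equation}
Let $u_{12}$ and $u_6$ be the corresponding mean energies per atom. The ground-state energy per atom is $e=K+u_{12}-u_6$, and the virial theorem at zero pressure reads $2K+12u_{12}-6u_6=0$. Thus
\begin{equation}
u_{12}=\tfrac23K-e,\qquad u_6=\tfrac53K-2e.
\end{equation}
Liquid $\He$ has $e\simeq-2.5$\,K and $K\simeq12$\,K~\cite{DMC}. Raising $K$ to 15\,K gives $u_{12}=12.5$\,K and $u_6=30$\,K. We replace $r^{-2}$ by $r_0^{-2}$ with $r_0=2$\,\AA. The repulsion there is about 600\,K, so closer pairs carry negligible weight. With $1/M=16.1$\,K\,\AA$^2$, the right-hand side of Eq.~\eqref{eq:Omega} is then at most
\begin{equation}
\frac{240\,u_{12}+72\,u_6}{Mr_0^2}\simeq(144\,\mathrm K)^2 .
\end{equation}
Only this numerical value depends on the model potential. The inequality~\eqref{eq:main} does not.

\section{Reactor Event Rate}
\label{app:reactor}

We use the model and inputs of Ref.~\cite{EPR}. The reactor emits $\dot N_n=3.04\times10^{20}$ neutrons per second, with mean energy $\bar E_n\simeq2$\,MeV. They slow down at the rate $-dE/dx=n_p\sigma_{pn}E/2$, and we take $n_p=6.7\times10^{22}\,\mathrm{cm}^{-3}$ for water. The detector is at $l=17.1$\,m, and its $^{73}$Ge exposure is $\mathcal E=1.4\times10^{31}$\,s, with $J_{\rm Ge}=0.36$. At most 85 events are allowed between $E_1=1.7$\,keV and $E_2=5.6$\,keV.

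Both collisions are isotropic. A neutron of energy $E$ therefore leads to a recoil $E_R=\gamma E\,y_1y_2$, where $y_1$ and $y_2$ are uniform on $[0,1]$ and
\begin{equation}
\gamma=\frac{4m_\chi m_n}{(m_\chi+m_n)^2}\,\frac{4m_\chi m_{\rm Ge}}{(m_\chi+m_{\rm Ge})^2}.
\end{equation}
The probability density of $E_R$ is $\ln_+(\gamma E/E_R)/\gamma E$, where $\ln_+x=\max(\ln x,0)$. For transparent shielding the number of events is
\begin{align}
N_{\rm eve}&=\dot N_n\,n_\chi\,\sigma\,\sigma_{\chi\rm Ge}\,\Lambda\,\frac{\mathcal E}{4\pi l^2},\\
\Lambda&=\frac2{n_p}\left\langle\int_{E_1}^{E_2}dE_R\int_0^{E_n}dE\,
\frac{\ln_+(\gamma E/E_R)}{\gamma E^2\,\sigma_{pn}(E)}\right\rangle_{E_n}.
\end{align}

The measured $\sigma_{pn}$ is about 19, 13, 7.9, 4.3 and 1.6\,b at 0.01, 0.1, 0.3, 1 and 5\,MeV. Over the fission spectrum it obeys $1/\sigma_{pn}\le c_0+c_1E$, with $c_0=0.07\,\mathrm b^{-1}$ and $c_1=0.2\,\mathrm b^{-1}\mathrm{MeV}^{-1}$. The integral over $E$ is then at most
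\begin{equation}
\frac{c_0}{E_R}+\frac{c_1}{2\gamma}\ln_+^2\frac{\gamma E_n}{E_1}.
\end{equation}
For our masses $x_0=\gamma\bar E_n/E_1>60$, and $\ln_+^2x$ lies below its tangent at $x_0$ for all $x>0$. The average over $E_n$ is thus bounded by the value at $\bar E_n$:
\begin{equation}
\Lambda\le\Lambda_{\max}=\frac2{n_p}\left[c_0\ln\frac{E_2}{E_1}
+\frac{c_1(E_2-E_1)}{2\gamma}\ln^2\frac{\gamma\bar E_n}{E_1}\right].
\end{equation}
It follows that $N_{\rm eve}>85$ requires
\begin{equation}
n_\chi\sigma^2>C_{\rm reac}=\frac{7.3\times10^{-43}\,\mathrm{cm}^2}{\Lambda_{\max}\,(\sigma_{\chi\rm Ge}/\sigma)}.
\end{equation}
The later CONUS+ measurement~\cite{CONUSplus} has a similar flux and exposure, and an uncertainty of about 100 events. It does not change the order of magnitude of $C_{\rm reac}$.

\end{document}
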